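# Short proofs of the Li–Sachdeva theorems on effective resistances and spanning trees in expanders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Sachdeva showed that all effective resistances of an expander can be read off, to relative error $\varepsilon$, from a table of size $\tilde O(n/\varepsilon)$ built in time $\tilde O(m+n/\varepsilon^2)$. We prove this in half a page, for arbitrary positive weights, from a finite geometric sum and Hoeffding's inequality. We also give an elementary proof of their second theorem, that the spanning trees of an expander can be counted to relative error $\delta$ in time $\tilde O(m+n^{3/2}/\delta)$. It uses no sparsifiers, Schur complements or effective resistances, and it improves the dependence on the spectral gap.

## 1. Results and previous work

Let $G$ be a connected graph with $n\ge2$ vertices, $m$ edges and positive edge weights. Let $L$ be its Laplacian and $D=\operatorname{diag}(d_u)$ its matrix of weighted degrees. As in [LS], the algorithms are given a lower bound $\nu>0$ on the second smallest eigenvalue of $N=D^{-1/2}LD^{-1/2}$. The graph is an *expander* if $\nu=\tilde\Omega(1)$. The effective resistance between distinct vertices $u,v$ is
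$$R(u,v)=b^\top L^+b,\qquad b=e_u-e_v.$$

Accuracy parameters lie in $(0,1]$, operations on reals have unit cost, and $\tilde O$ hides powers of $\log n$. "With high probability" means with probability at least $1-n^{-c}$, for an arbitrary fixed $c\ge1$.

**Theorem 1 (main theorem).** Let $T=\lceil 2\nu^{-1}\ln(2/\varepsilon)\rceil$. In time $O(m+nT^3\varepsilon^{-2}\log n)$ one can build a table with at most $\min\{n,8T/\varepsilon\}$ entries per vertex and the following property. With high probability, simultaneously for all pairs $u,v$, four table lookups and the degrees $d_u,d_v$ give $R(u,v)$ to within a factor $1\pm\varepsilon$.

Thus on expanders the preprocessing time is $\tilde O(m+n\varepsilon^{-2})$, the storage is $\tilde O(n\varepsilon^{-1})$, and the query time is $\tilde O(1)$. Any $s$ resistances can be estimated in time $\tilde O(m+n\varepsilon^{-2}+s)$.

This contains Theorem 1.1 of [LS] and its precise form, Theorem 3.1. For weights bounded by $W$, the latter has time $O(m+n\varepsilon^{-2}\nu^{-3}\log n\log^3(nW/\varepsilon))$ and $O(\nu^{-1}\varepsilon^{-1}\log(nW))$ entries per vertex. Our bounds do not depend on the weights.

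**Theorem 2.** Each of the following can be computed to within a factor $1\pm\delta$ with high probability.

- **(a)** The weighted number $\tau(G)$ of spanning trees, and hence the pseudodeterminant $n\tau(G)$ of $L$, in time $\tilde O(m+n^{3/2}\delta^{-1}\nu^{-2})$.
- **(b)** The determinant of a symmetric $n\times n$ matrix $M$ with $m$ nonzero entries, nonpositive off-diagonal entries, and $M_{uu}\ge(1+\alpha)\sum_{v\ne u}|M_{uv}|$ for all $u$, where $\alpha>0$, in time $\tilde O(m+n^{3/2}\delta^{-1}(1+\alpha^{-2}))$.

This contains Theorems 1.2, 1.3 and 4.1 of [LS], whose bounds have $\nu^{-3}$ and $\alpha^{-3}$.

### Previous proofs

*Resistances.* Random-walk estimators for a single pair appear in [AKP, PLYG]. Li and Sachdeva sample and threshold the vectors of an infinite random-walk series centred at the stationary distribution. Their analysis needs five ingredients:

1. a series identity for $L^+$;
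2. a lemma recovering resistances from the centred vectors;
3. a lower bound on resistances in terms of degrees;
4. an $\ell_1$ mixing estimate;
5. an $\ell_1$ bound on the centred vectors, proved from the mixing estimate and Cheeger's inequality.

Dwaraknath, Karmarkar and Sidford [DKS] obtain preprocessing time $\tilde O(m/\varepsilon)$ using CountSketch and Laplacian solvers. Yang, Li, Liao and Wang [YLLW] obtain $\tilde O(\min\{m+n\varepsilon^{-3/2},\sqrt{nm}/\varepsilon\})$ for unweighted or nearly unweighted expanders by adding a local push phase. They use an uncentred truncated series, which makes the $\ell_1$ bound immediate. They still prove a series identity, a truncation lemma and the degree bound separately. Peng, Sachdeva, Yang and Zhao [PSYZ] make the unweighted construction dynamic. They also note that the stationary terms cancel, and they cite [LS] for the error analysis.

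*Spanning trees.* The proof in [LS] inserts the resistance table into the determinant sparsifiers and Schur-complement recursion of Durfee, Peebles, Peng and Rao [DPPR]. It must also show that expansion survives the recursion. Li and Yang [LY] recently obtained time $\tilde O(m+n^{3/2}/\delta)$ for all graphs with polynomially bounded weights. They use the same framework together with Laplacian solvers, spanning-tree samplers and flow diffusion. A different method of Liu, Peng and Yang [LPY] takes time $\tilde O(m^{3/2}/\delta)$.

### What is new

For Theorem 1 the contribution is the analysis. Sampling and thresholding come from [LS], and the uncentred table appears in [YLLW]. We compare both the truncation error and the sampling error with $R(u,v)$ one eigenvalue at a time, as in the standard analysis of Richardson iteration. One inequality, (3) below, then replaces the separate lemmas. No infinite series or mixing estimate occurs, which is why the weights drop out.

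For Theorem 2 the algorithm is, to my knowledge, new. One elementary lemma on traces of Markov chains replaces the whole sparsifier framework.

I do not recover the faster preprocessing of [YLLW] or the general-graph theorem of [LY].

## 2. Tools

Besides the spectral theorem and, for Theorem 2(a), Kirchhoff's matrix-tree theorem, we use two textbook facts.

- **Hoeffding's inequality [H].** If $X$ is a sum of $K$ independent random variables with values in $[0,\beta]$, then $\Pr(|X-\mathbb EX|\ge\gamma)\le2\exp(-2\gamma^2/(K\beta^2))$.
- **The alias method [V].** After linear-time preprocessing, one can sample from an explicit finite distribution in constant time.

Let $\psi_1,\dots,\psi_n$ be orthonormal eigenvectors of $N$, with $\psi_1$ parallel to $D^{1/2}\mathbf 1$. Their eigenvalues satisfy
$$0=\lambda_1<\nu\le\lambda_2\le\dots\le\lambda_n\le2,$$
where the last bound follows from $(x_u-x_v)^2\le2x_u^2+2x_v^2$. The lazy random walk on $G$ has transition matrix
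$$P=I-\tfrac12D^{-1}L=D^{-1/2}\left(I-\tfrac12N\right)D^{1/2}.$$

A matrix is *substochastic* if it is nonnegative and its row sums are at most $1$. Write $[X]_\eta$ for $X$ with all entries below $\eta$ set to zero. If $X$ is substochastic, then so is $[X]_\eta$, and $[X]_\eta$ has at most $1/\eta$ nonzero entries per row.

## 3. Proof of Theorem 1

**Algorithm.** Put $\eta=\varepsilon/(8T)$ and $k=\lceil(c+2)\eta^{-2}\ln n\rceil$. From each vertex $u$ run $k$ independent lazy walks, each with its own uniformly random length in $\{0,\dots,T-1\}$. Let $\hat Q_{uv}$ be the fraction of these walks that end at $v$. Store $S=[\hat Q]_\eta$ and the degrees. Answer the query $(u,v)$ with
$$r(S):=\frac T2\,b^\top SD^{-1}b=\frac T2\left(\frac{S_{uu}-S_{vu}}{d_u}+\frac{S_{vv}-S_{uv}}{d_v}\right).$$

**Cost.** The rows of $\hat Q$ sum to $1$, so $S$ has at most $8T/\varepsilon$ nonzero entries per row. With alias tables and one reusable array of counters, the construction takes time $O(m+nkT)$. A lookup takes time $O(\log n)$ in a sorted row, or expected time $O(1)$ with hashing.

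**Accuracy.** We have $\mathbb E\hat Q=Q:=\frac1T\sum_{t=0}^{T-1}P^t$. By Hoeffding's inequality and a union bound, all entries of $\hat Q-Q$ are at most $\eta$ in absolute value, except with probability $2n^2e^{-2k\eta^2}\le n^{-c}$. On this event all entries of $S-Q$ are at most $2\eta$ in absolute value.

Fix $u\ne v$. The vector $D^{-1/2}b$ is orthogonal to $\psi_1$, so we can write $D^{-1/2}b=\sum_{i\ge2}a_i\psi_i$. Then $\phi=D^{-1/2}\sum_{i\ge2}a_i\psi_i/\lambda_i$ solves $L\phi=b$, and
$$R(u,v)=b^\top\phi=\sum_{i\ge2}\frac{a_i^2}{\lambda_i},\qquad \frac1{d_u}+\frac1{d_v}=\|D^{-1/2}b\|^2=\sum_{i\ge2}a_i^2. \tag{1}$$
Since $P^tD^{-1}=D^{-1/2}(I-N/2)^tD^{-1/2}$, a finite geometric sum gives
$$r(Q)=\frac12\sum_{i\ge2}a_i^2\sum_{t=0}^{T-1}\Big(1-\frac{\lambda_i}2\Big)^t=\sum_{i\ge2}\frac{a_i^2}{\lambda_i}\left(1-\Big(1-\frac{\lambda_i}2\Big)^T\right). \tag{2}$$
The four-term formula for $r$ gives $|r(S)-r(Q)|\le2T\eta\,(1/d_u+1/d_v)=\frac\varepsilon4\sum_i a_i^2$. Together with (1) and (2), this yields
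$$|r(S)-R(u,v)|\le\sum_{i\ge2}\frac{a_i^2}{\lambda_i}\left[\Big(1-\frac{\lambda_i}2\Big)^T+\frac{\varepsilon\lambda_i}4\right]\le\varepsilon R(u,v). \tag{3}$$
Indeed, since $\nu\le\lambda_i\le2$, the first term in the bracket is at most $e^{-\nu T/2}\le\varepsilon/2$, and the second is at most $\varepsilon/2$.

Finally, the bounds stated for expanders hide only powers of $\log n$. If $\varepsilon\ge1/n$, then $T=O(\nu^{-1}\log n)$. Otherwise one may compute all $n^2\le n/\varepsilon$ resistances exactly, in time $O(n^3)\le O(n\varepsilon^{-2})$. ∎

This completes the proof of the main theorem. The proof of Theorem 2 is independent of it.

## 4. Traces of Markov chains

Counting returns among $k$ walks from each vertex estimates a trace with error about $\sqrt{n/k}$. We reduce this to about $\sqrt n/k$ at comparable cost. Matrices whose nonzero entries are at least $k^{-1/2}$ are sparse enough to multiply exactly. Entries below $k^{-1/2}$ contribute little variance, provided that we look them up rather than sample them. Cyclicity of the trace lets us move such an entry to the end of the walk, where it can be looked up.

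Rounded matrix iteration was used for PageRank by Sarlós et al. [SBCFR]. Correcting a deterministic approximation by sampling its residuals is the bidirectional method of Banerjee and Lofgren [BL]. The additional step here is to round the transition matrix itself and rotate its discarded part to the end of the trace.

**Lemma 3.** Let $P$ be any $n\times n$ substochastic matrix with $m$ nonzero entries. Let $Q=\sum_{t=1}^Tp_tP^t$, where $(p_t)$ is a probability vector. For $0<\gamma\le1$, one can estimate $\operatorname{tr}Q$ to within $\pm\gamma$, with high probability, in time $\tilde O(m+T^2n^{3/2}/\gamma)$.

**Proof.** Put $k=\lceil\gamma^{-1}\sqrt{(c+1)n\ln n}\,\rceil$ and $\theta=(kT)^{-1/2}$.

*Multiply the large entries.* Let $A=[P]_\theta$, $E=P-A$ and $H_0=I$. For $0\le j<T$ compute
$$H_{j+1}=[AH_j]_\theta,\qquad F_j=AH_j-H_{j+1}.$$
The entries of $E$ and $F_j$ lie in $[0,\theta]$. The matrices $A$ and $H_j$ are substochastic, with at most $1/\theta$ nonzero entries per row. So each product takes at most $n/\theta^2=nkT$ multiplications. All these matrices can therefore be computed and stored, with sorted rows, in time $\tilde O(m+nkT^2)$.

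By definition, $PH_j-H_{j+1}=F_j+EH_j$. Multiply on the left by $P^{t-1-j}$ and sum over $j<t$. The left side telescopes, giving
$$P^t-H_t=\sum_{j=0}^{t-1}P^{t-1-j}(F_j+EH_j). \tag{4}$$
Put $Q_j=\sum_{t=j+1}^Tp_tP^{t-1-j}$. Average (4) with weights $p_t$, take traces, and use $\operatorname{tr}(Q_jEH_j)=\operatorname{tr}(H_jQ_jE)$:
$$\operatorname{tr}Q=\sum_{t=1}^Tp_t\operatorname{tr}H_t+\sum_{j=0}^{T-1}\Big(\operatorname{tr}(Q_j\cdot F_j)+\operatorname{tr}(H_jQ_j\cdot E)\Big). \tag{5}$$
The first sum is known exactly.

*Sample the rest.* Each of the other $2T$ terms has the form $\operatorname{tr}(BC)=\sum_{u,v}B_{uv}C_{vu}$. Here $B$ is substochastic, and $C$ is a stored matrix with entries in $[0,\theta]$. For each term and each $u$, run $k$ independent trials of the following kind. Draw $v$ with probability $B_{uv}$ and score $C_{vu}/k$; with the remaining probability, abort and score $0$. The expected total score of the term is $\operatorname{tr}(BC)$.

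To draw from row $u$ of $Q_j$, pick $t$ with probability $p_t$. Abort if $t\le j$, and otherwise take $t-1-j$ steps of $P$ from $u$. To draw from a row of $H_jQ_j$, first take one step of $H_j$. Each step aborts with the probability missing from its row. A trial takes time $O(T+\log n)$, so all $2Tnk$ trials take time $\tilde O(nkT^2)$.

The scores are independent and lie in $[0,\theta/k]$. By Hoeffding's inequality, their total differs from the second sum in (5) by more than $\gamma$ with probability at most
$$2\exp\left(-\frac{2\gamma^2}{2Tnk\,(\theta/k)^2}\right)=2\exp\left(-\frac{\gamma^2k^2}{n}\right)\le n^{-c}.\qquad∎$$

## 5. Proof of Theorem 2

We reduce both parts to one problem. A substochastic matrix $P$ with $O(m)$ nonzero entries has $z\in\{0,1\}$ eigenvalues equal to $1$. Its other eigenvalues $\mu_i$ are real and satisfy $|\mu_i|\le1-g$. We must approximate $\Pi=\prod_i(1-\mu_i)$.

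**(a)** Let $P$ be the lazy walk, so $z=1$, $\mu_i=1-\lambda_i/2$ and $g=\nu/2$. By the matrix-tree theorem, every principal minor of $L$ of order $n-1$ equals $\tau(G)$. Hence the principal minor of $N$ omitting $u$ equals $\tau(G)\,d_u/\prod_vd_v$. These $n$ minors sum to $\lambda_2\cdots\lambda_n$, so
$$\tau(G)=2^{n-1}\,\frac{\prod_ud_u}{\sum_ud_u}\;\Pi.$$

**(b)** If some $M_{uu}=0$, then that row vanishes and $\det M=0$. Otherwise let $\Delta$ be the diagonal part of $M$, and let $P=I-\Delta^{-1}M$. This matrix is nonnegative, is similar to a symmetric matrix, and has row sums at most $1/(1+\alpha)$. So we may take $z=0$ and $g=\alpha/(1+\alpha)$, and $\det M=\Pi\det\Delta$.

**Approximating $\Pi$.** If $\delta<n^{-2}$ or $g<1/n$, Gaussian elimination computes $\tau(G)$ or $\det M$ within the claimed time. Assume otherwise. As in Lyons's formula for spanning trees [L], which is estimated by direct sampling in [LO], expand the logarithm:
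$$-\ln\Pi=\sum_i\sum_{t\ge1}\frac{\mu_i^t}t=\sum_{t\ge1}\frac{\operatorname{tr}P^t-z}{t}.$$
Take $T=\lceil g^{-1}\ln(4n/\delta)\rceil=O(g^{-1}\log n)$. In absolute value, the terms with $t>T$ contribute at most
$$\frac nT\sum_{t>T}(1-g)^t\le\frac{ne^{-gT}}{gT}\le\frac\delta4.$$
Let $h=\sum_{t=1}^T1/t=O(\log n)$ and $p_t=1/(th)$. The first $T$ terms sum to $h(\operatorname{tr}Q-z)$, where $Q=\sum_{t=1}^Tp_tP^t$.

Apply Lemma 3 with $\gamma=\delta/(4h)$. This gives $\ln\Pi$ to within $\pm\delta/2$, and hence $\Pi$ to within a factor $1\pm\delta$. The time is $\tilde O(m+n^{3/2}\delta^{-1}g^{-2})$. ∎

## 6. A by-product: resistances without randomness

Identity (4) also removes all probability from the proof of Theorem 1 for sparse graphs and for regular graphs. On expanders, the first bound below matches the randomized bound of [DKS] up to logarithmic factors, with no sketching or Laplacian solver.

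**Proposition 4.** With $T$ as in Theorem 1, the table can be built deterministically in time $\tilde O(mT^3/\varepsilon)$. If all weighted degrees are equal, it can also be built deterministically in time $\tilde O(m+nT^5/\varepsilon^2)$.

**Proof.** Let $P$ be the lazy walk, $\eta=\varepsilon/(8T)$ and $\theta=\eta/(2T)$. Take $A=P$ for the first bound and $A=[P]_\theta$ for the second. Define $E=P-A$, $H_j$ and $F_j$ as in Lemma 3, so that (4) holds.

In the first case $EH_j=0$. In the second, $P$ is symmetric and $0\le H_j\le P^j$ entrywise, so the column sums of $H_j$ are at most $1$. Hence $EH_j$ has entries in $[0,\theta]$.

In both cases $F_j+EH_j$ has entries in $[0,2\theta]$, and left multiplication by $P$ preserves this property. By (4), the substochastic matrix $\hat Q=\frac1T\sum_{t<T}H_t$ is entrywise within $2T\theta=\eta$ of $\frac1T\sum_{t<T}P^t$. The size and accuracy arguments of Section 3 use nothing else about $\hat Q$.

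Each of the $T$ products takes $O(m/\theta)$ multiplications in the first case and $O(n/\theta^2)$ in the second. Since $1/\theta=16T^2/\varepsilon$, the bounds follow. ∎
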